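\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,bbm,fullpage,enumitem,tikz-cd,hyperref}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\laxlim}{\operatorname*{laxlim}}
\newcommand{\laxlimdag}{\operatorname{laxlim}^{\dagger}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\PrL}{\CAlg(\mathrm{Pr}^{\mathrm L}_{\mathrm{st}})}
\newcommand{\Gen}{\mathrm{2CAlg}^{\mathcal T}_{\mathrm{gl}}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathcal S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\inj}{\mathrm{inj}}
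\newcommand{\res}{\mathrm{res}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rR}{\mathrm R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathbf B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\1}{\mathbbm 1}
\newcommand{\qq}{/\!\!/}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
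\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Genuine refinements by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gepner, Linskens and Pol showed that the cohomology theory underlying a genuine global 2-ring is represented by an $\mathbb E_\infty$-ring in global spectra, functorially in the 2-ring. We give a short proof of their theorem. We pass from the 2-ring to its categories of lax sections, and there invert the evaluation maps of all representation spheres. For a genuine 2-ring this leaves the unit unchanged, and the desired global ring is the image of the unit under a right adjoint. The construction does not involve the chosen subcategory of injective objects, and the proof does not use the projection formula axiom.
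\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elliptic cohomology and tempered cohomology are defined for many groups at once, as cohomology theories on global spaces \cite{GM,Ell3}. To have transfers and gradings by representations, one needs them to be represented by global spectra in the sense of Schwede \cite{Schwede}. Such a representing object is called a \emph{genuine refinement}, and it is additional structure on the cohomology theory. Gepner, Linskens and Pol \cite{GLP} found that this structure can be extracted from a categorification of the theory which has a few properties. The purpose of this article is to give a simpler proof of their result.

\subsection*{Genuine global 2-rings}
Fix a multiplicative global family $\CE$ of compact Lie groups, and write $\Spc_\gl$ and $\Sp_\gl$ for $\CE$-global spaces and spectra. A naive global 2-ring is a functor $\CR\colon\Spc_\gl^{\op}\to\PrL$ satisfying two descent conditions. Its decategorification is the multiplicative cohomology theory
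\[
\mathrm H_\gl(-,\CR)\colon \Spc_\gl^{\op}\to\CAlg,\qquad \sX\mapsto\End_{\CR_\sX}(\1).
\]
Given a subcategory $\CT$ of enough injective objects, such as the tori among the abelian groups, $\CR$ is called $\CT$-genuine if it satisfies a base-change axiom, a projection formula, and an invertibility axiom for representation spheres. We recall these definitions, and the category $\Gen$ of $\CT$-genuine global 2-rings, in Section~\ref{sec:2rings}. The following is the main theorem of \cite{GLP}, with the addition of the last sentence.

\begin{introthm}\label{thm:A}
There is a functor $\Gamma_\gl\colon\Gen\to\CAlg(\Sp_\gl)$ and an equivalence
\[
\mathrm H_\gl(-,\CR)\simeq\map_{\Sp_\gl}(\Sigma^\infty_+(-),\Gamma_\gl(\CR))
\]
of functors $\Spc_\gl^{\op}\to\CAlg$, natural in $\CR$. Neither the global ring $\Gamma_\gl(\CR)$ nor this equivalence depends on the choice of a subcategory $\CT$ for which $\CR$ is $\CT$-genuine.
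\end{introthm}

\subsection*{Earlier proofs}
The proof in \cite{GLP} studies the functors $\HH_G(-,\CR)\colon\Spc_G^{\op}\to\CR_{\CB G}$ given by pushing forward the unit. These are first assembled into an oplax transformation of lax monoidal functors, using free fibrations and the $(\infty,2)$-categorical calculus of mates \cite[\S\S7--9]{GLP}. For $G\in\CT$, base-change and K\"unneth theorems allow one to extend them to compact $G$-spectra \cite[\S\S10--11]{GLP}. A symmetric monoidal form of Brown representability then gives $G$-rings \cite[\S12, Appendix A]{GLP}, and a marked cofinality theorem shows that the groups in $\CT$ suffice to determine a global spectrum \cite[\S4]{GLP}. The recent construction of genuine global sections by Linskens, Meier and Neugebauer, for abelian groups, also proceeds by building, stabilizing and representing a coherent family of cohomology theories \cite[\S4, Appendix B]{LMN}.

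\subsection*{Inverting evaluation maps}
We work with homology instead, in a category where it needs no construction. Let $\CL_{\CB G}$ be the category of lax sections of $\CR$ over $\Glo_{/\CB G}$. A $G$-space $X$ defines the section
\[
uX\colon(\alpha\colon H\to G)\longmapsto X^{\alpha(H)}\otimes\1\in\CR_{\CB H}.
\]
For formal reasons $u$ is symmetric monoidal, colimit preserving, and strictly natural in $G$. It need not invert representation spheres, so we localize $\CL_{\CB G}$ at the evaluation maps
\[
uS^V\otimes\DD(uS^V)\to\1,\qquad\text{where }\DD=\iHom(-,\1).
\]
The resulting category $\CC_G$ receives a symmetric monoidal left adjoint $F_G$ from $\Sp_G$, and we define $\Gamma_\gl(\CR)$ to be the family of $G$-rings $F_G^{\rR}(\1)$, where $F_G^\rR$ is the right adjoint.

What has to be proved is that the localization does not change the unit. The unit is local for the evaluation map of an object $T$ precisely when $\1\to\iHom(\DD T,\DD T)$ is an equivalence, which is the case if $\DD T$ is invertible. The axioms give this invertibility for spheres restricted from groups in $\CT$. Every representation is a summand of such a restriction, and an elementary lemma passes to summands.

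Thus none of the four steps above is needed. The functors $\HH_G(-,\CR)$ appear only in checking that certain maps are equivalences, one group homomorphism at a time. From the literature on global and equivariant spectra we use the same two foundations as \cite{GLP}: the universal property of $\Sp_G$, and the description of $\Sp_\gl$ as a partially lax limit. No result of \cite{GLP} is used.

\subsection*{Related work}
The model for our localization is Lurie's passage from pretempered to tempered local systems \cite[\S5]{Ell3}. Konovalov and Prikhodko \cite{KP} extend it to compact Lie groups. They use partially lax sections of a general coefficient system, for which they prove analogues of Lemma~\ref{lem:kan}, and for oriented abelian group stacks they exhibit tempered local systems as a localization of genuine ones. In both works the localization is defined by a completion condition, and the unit is local by an Atiyah--Segal theorem. Lax limits over slices of $\Glo$ also appear in \cite{Linskens}. The use of the universal property of $\Sp_G$ to produce genuine theories is taken from \cite{GM,GLP}. Our evaluation maps play the role of Thom classes, and inverting such classes is a classical device; see \cite{SchwedeK} for a recent global instance. We have not seen the localization at evaluation maps used elsewhere for this purpose.

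\subsection*{Conventions and notation}
\begin{enumerate}
\item Category means $\infty$-category. The family $\CE$ is closed under isomorphisms, closed subgroups, quotients and finite products, and all groups lie in $\CE$. Representations are real and finite-dimensional.
\item $\PrL$ is the category of presentably symmetric monoidal stable categories, and $\CAlg=\CAlg(\Sp)$. A morphism $F\colon\CA\to\CC$ in $\PrL$ has a lax symmetric monoidal right adjoint $F^\rR$. The algebra $F^\rR\1\in\CAlg(\CA)$ represents $B\mapsto\Map_{\CAlg(\CC)}(FB,\1)$, and so is a functor of $\CC\in\PrL_{\CA/}$. For $\CA=\Sp$ this functor is $\End(\1)$.
\item We write $\DD S=\iHom(S,\1)$ whether or not $S$ is dualizable, and $e_S\colon S\otimes\DD S\to\1$ for evaluation. The \emph{canonical map} $F\DD S\to\DD FS$ is the adjoint of $F(e_S)$. When it is an equivalence, it identifies $F(e_S)$ with $e_{FS}$.
\item For a small category $I$, we write $\CP(I)$ for presheaves of spaces and $\CN(I)=\Fun(I^{\op},\Sp)$ for its stabilization, with the pointwise tensor product.
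\end{enumerate}

\section{Recollections on global homotopy theory}

In this section we state the background that we use and recall the definitions which enter Theorem~\ref{thm:A}.

\subsection{Lax limits}
Let $I$ be small and let $\CD\colon I^{\op}\to\PrL$ be a functor. Its \emph{lax limit} is the category of sections of the associated cocartesian fibration. A section $M$ has values $M(i)\in\CD_i$ and structure maps $\gamma^*M(i)\to M(j)$ for $\gamma\colon j\to i$. The lax limit is again an object of $\PrL$, with pointwise colimits and tensor products. It is covariant in $\CD$, and contravariant in $I$ by restriction of sections. We use three standard facts; see \cite[\S4.3.2]{HTT}, \cite[\S7.3.2]{HA}, \cite[\S7]{GHN} and \cite[\S\S4--5]{LNP}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} A natural transformation $F\colon\CD\to\CD'$ induces a functor on lax limits whose right adjoint is computed pointwise. That is, $(F^\rR M)(i)=F_i^\rR M(i)$, with structure maps
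\[
\gamma^*F_i^\rR M(i)\to F_j^\rR\gamma^*M(i)\to F_j^\rR M(j),
\]
the first of which is the Beck--Chevalley map.
\item\label{L2} If $I$ has a terminal object, then evaluation at it has a fully faithful left adjoint, which sends an object to the section formed by its pullbacks.
\item\label{L3} If $A\to I$ is a cocartesian fibration of small categories, then $\laxlim_{i\in I^{\op}}\CN(A_i)\simeq\CN(A)$, naturally in $A$.
\end{enumerate}

\subsection{Global spaces and global spectra}
We follow \cite[\S6]{LNP}. The global orbit category $\Glo$ has an object $\CB G$ for each $G\in\CE$, and its morphisms are represented by continuous homomorphisms. Those represented by injections are called \emph{faithful} and form the subcategory $\Orb$. The category of global spaces is $\Spc_\gl=\CP(\Glo)$.

Let $\Ar$ be the arrow category of $\Glo$, with source functor $s$, and let $j\colon\Ar^{\inj}\subset\Ar$ be the full subcategory of faithful arrows. Surjections and injections form a factorization system on $\Glo$. Hence the target functor makes $\Ar$ and $\Ar^\inj$ into cocartesian fibrations over $\Glo$, and $j$ has a left adjoint $\im$ which is a map of cocartesian fibrations. The fibers are $\Glo_{/\CB G}$ and $\Orb_{/\CB G}$. The latter is the orbit category of $G$, so $\Spc_G=\CP(\Orb_{/\CB G})$, and in this way $\Spc_\bullet$ is a functor on $\Glo^{\op}$. The functor
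\[
\im^*\colon\Spc_G\to\CP(\Glo_{/\CB G})\simeq(\Spc_\gl)_{/\CB G}
\]
is the global quotient $X\mapsto X\qq G$. It preserves colimits, sends $G/K$ to $\CB K\to\CB G$, and is natural in $\CB G$.

The categories of naive spectra are $\Sp_G^\nv=\CN(\Orb_{/\CB G})$ and $\Sp_\gl^\nv=\CN(\Glo)$. Using \ref{L3}, we have the restriction functor
\[
\res=j^*s^*\colon\Sp_\gl^\nv\to\CN(\Ar^\inj)\simeq\laxlim_{\Glo^{\op}}\Sp_\bullet^\nv .
\]
It is fully faithful, since $sj$ has the fully faithful left adjoint $\CB G\mapsto\id_{\CB G}$. It lands in the \emph{partially lax limit} $\laxlimdag$, the full subcategory of sections whose structure maps at faithful morphisms are equivalences. It is the stable form of the equivalence $\Spc_\gl\simeq\laxlimdag\Spc_\bullet$ of \cite[Theorem 6.18]{LNP}.

\begin{theorem}\label{thm:input}
Let $\sigma_G\colon\Sp_G^\nv\to\Sp_G$ be the colimit preserving extension of the suspension spectrum functor to genuine $G$-spectra.
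\begin{enumerate}
\item \textup{(\cite[Appendix C]{GM})} In $\PrL$, the morphism $\sigma_G$ is initial among those which send every representation sphere $S^V$ to an invertible object.
\item \textup{(\cite[Proposition 10.5, Theorem 11.10]{LNP})} The $\sigma_G$ form a natural transformation $\sigma\colon\Sp_\bullet^\nv\to\Sp_\bullet$ of functors $\Glo^{\op}\to\PrL$, and there is a symmetric monoidal equivalence $\Sp_\gl\simeq\laxlimdag\Sp_\bullet$.
\end{enumerate}
\end{theorem}

We also use two classical facts \cite[Chapters I--II]{LMS}. The orbits generate $\Sp_G$, so $\sigma_G^\rR$ is conservative. Suspension spectra commute with induction, so the Beck--Chevalley map $i^*\sigma_G^\rR\to\sigma_H^\rR i^*$ is an equivalence for faithful $i\colon\CB H\to\CB G$.

As in \cite[\S5]{GLP}, the global suspension spectrum functor $\Sigma^\infty_+$ is the one induced on partially lax limits by the equivariant ones. Its stabilization is $\sigma\circ\res\colon\Sp_\gl^\nv\to\Sp_\gl$. The right adjoint $\UU$ of this functor is therefore the restriction of $\res^\rR\sigma^\rR$ to $\Sp_\gl\subset\laxlim\Sp_\bullet$. For a global ring $E\in\CAlg(\Sp_\gl)$, the cohomology theory $\map(\Sigma^\infty_+(-),E)$ is the limit preserving extension of
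\[
\UU E\in\CAlg(\Sp_\gl^\nv)=\Fun(\Glo^{\op},\CAlg).
\]

\subsection{Global 2-rings}\label{sec:2rings}
Let $\CR\colon\Spc_\gl^{\op}\to\PrL$ be a functor. We write $f^*$ for its value on a map $f$, and $f_*$ for the right adjoint. For a $G$-space $X$ with structure map $p\colon X\qq G\to\CB G$, put
\[
\HH_G(X,\CR)=p_*\1\in\CR_{\CB G}.
\]
This object represents $A\mapsto\Map_{\CR_{X\qq G}}(p^*A,\1)$, and so is a contravariant functor of $X$. We write $\widetilde\HH_G(S^V,\CR)$ for the fiber of the map $\HH_G(S^V,\CR)\to\HH_G(\ast,\CR)$ given by the base point.

A morphism $\alpha\colon\CB H\to\CB G$ and a natural transformation $\phi\colon\CR\to\CR'$ give Beck--Chevalley maps
\[
Q_\alpha\colon\alpha^*\HH_G(X,\CR)\to\HH_H(\alpha^*X,\CR),\qquad
\beta_\phi\colon\phi\,\HH_G(X,\CR)\to\HH_G(X,\CR').
\]
They are obtained by applying to the counit $p^*p_*\1\to\1$ the pullback along $\alpha^*X\qq H\to X\qq G$, respectively the functor $\phi$. Both are natural in $X$. Since Beck--Chevalley maps are compatible with pasting, $Q_\alpha$ commutes with $\beta_\phi$, and $\beta_{\psi\phi}\simeq\beta_\psi\circ\psi(\beta_\phi)$. We need these two statements only up to homotopy.

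\begin{definition}[{\cite[\S\S4, 6, 10, 11]{GLP}}]\label{def:genuine}
The functor $\CR$ is a \emph{naive global 2-ring} if $\mathrm H_\gl(-,\CR)$ and all $\HH_G(-,\CR)$ send colimits to limits. A full subcategory $\CT\subset\Glo$ is a subcategory of \emph{enough injectives} if it is closed under products and every object of $\Glo$ has a faithful map to an object of $\CT$. A naive global 2-ring is \emph{$\CT$-genuine} if the following hold.
\begin{enumerate}
\item For $G\in\CT$, every faithful $f\colon\CB K\to\CB G$ and every $\alpha\colon\CB H\to\CB G$, the Beck--Chevalley transformation $\alpha^*f_*\to f'_*\alpha'^*$ of the pullback square of global spaces is an equivalence.
\item For every faithful $f$ in $\Glo$, the adjunction $f^*\dashv f_*$ satisfies the projection formula.
\item For $G\in\CT$ and every irreducible $G$-representation $V$, the object $\widetilde\HH_G(S^V,\CR)$ is invertible.
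\end{enumerate}
The morphisms of $\Gen$ are the natural transformations $\phi$ for which $\beta_\phi$ is an equivalence on all orbits $G/K$ with $G\in\CT$.
\end{definition}

Evaluated on the unit, axiom (1) says that $Q_\alpha$ is an equivalence on the orbits $G/K$ when $G\in\CT$.

\section{Lax sections of a global 2-ring}

In this section we introduce the categories of lax sections and compute the duals of representation spheres in them.

\begin{construction}\label{con:L}
Given $\CR\colon\Spc_\gl^{\op}\to\PrL$, define a second such functor $\CL$ by
\[
\CL_\sX=\laxlim_{(\CB H\to\sX)\in(\Glo_{/\sX})^{\op}}\CR_{\CB H},\qquad (f^*M)(y)=M(fy).
\]
There is a natural transformation $c\colon\CR\to\CL$ with $(cA)(x)=x^*A$. By \ref{L2}, the functor $c\colon\CR_{\CB G}\to\CL_{\CB G}$ is fully faithful, and its right adjoint $\ev$ is evaluation at $\id_{\CB G}$.

The unit morphisms $\Sp\to\CR_{\CB H}$ induce $\eta\colon\CN(\Glo_{/\sX})\to\CL_\sX$. We obtain a natural transformation
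\[
u\colon\Sp_G^\nv\xrightarrow{\ \im^*\ }\CN(\Glo_{/\CB G})\xrightarrow{\ \eta\ }\CL_{\CB G}
\]
of functors $\Glo^{\op}\to\PrL$. We write $uX$ for the image of $\Sigma^\infty_+X$, and $uS^V$ for the image of the reduced suspension spectrum of $S^V$. All of this is functorial in $\CR$, and we use the same letter for a transformation $\phi\colon\CR\to\CR'$ and for the induced transformation $\CL\to\CL'$.
\end{construction}

\begin{lemma}\label{lem:kan}
For any map $f\colon\sY\to\sX$ of global spaces, $f^*\colon\CL_\sX\to\CL_\sY$ has a left adjoint given by
\[
(f_!M)(x)\simeq\colim_{y\in\sY_x}M(y),
\]
where $\sY_x$ is the space of lifts of $x\colon\CB H\to\sX$ to $\sY$. The projection map $f_!(M\otimes f^*N)\to f_!M\otimes N$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $f^*$ restricts sections along the left fibration $(\Glo_{/\sY})^{\op}\to(\Glo_{/\sX})^{\op}$. The categories $\CR_{\CB H}$ are cocomplete and the transition functors preserve colimits. So there is a left adjoint given by relative left Kan extension, whose value at $x$ is a colimit in $\CR_{\CB H}$ indexed by the comma category over $x$ \cite[\S\S4.3.1--4.3.2]{HTT}. For a left fibration the fiber over $x$ is cofinal in this comma category, and here the fiber is $\sY_x$. At $x$, the projection map is the equivalence $\colim_y(M(y)\otimes N(x))\to(\colim_yM(y))\otimes N(x)$.
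\end{proof}

\begin{proposition}\label{prop:duals}
Let $\CR$ be any functor as above.
\begin{enumerate}
\item For every $f$, the canonical map $f^*\DD N\to\DD f^*N$ is an equivalence.
\item There is an equivalence $\HH_G(X,\CL)\simeq\DD(uX)$, natural in the $G$-space $X$. It identifies the maps $Q_\alpha$ and $\beta_\phi$ for $\CL$ with the canonical maps for the functors $\alpha^*$ and $\phi$.
\end{enumerate}
In particular $\HH_G(-,\CL)$ sends colimits to limits, and all the maps $Q_\alpha$ for $\CL$ are equivalences.
\end{proposition}

\begin{proof}
Part (1) follows from the projection formula of Lemma~\ref{lem:kan} by passing to right adjoints in $M$.

For (2), let $p\colon X\qq G\to\CB G$ be the structure map. The value of $uX$ at $\alpha$ is $(X\qq G)_\alpha\otimes\1$. There is thus a tautological map $\tau\colon\1\to p^*uX$, given at $x\colon\CB H\to X\qq G$ by the point $x\in(X\qq G)_{px}$. By Lemma~\ref{lem:kan} it is adjoint to an equivalence $p_!\1\simeq uX$, whence $p_!p^*M\simeq uX\otimes M$. So applying $p^*$ and restricting along $\tau$ gives an equivalence
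\[
\Map_{\CL_{\CB G}}(uX\otimes M,\1)\xrightarrow{\ \sim\ }\Map_{\CL_{X\qq G}}(p^*M,\1).
\]
The two sides are represented by $\DD(uX)$ and $\HH_G(X,\CL)$. The map $\tau$ is the image under $\eta$ of the diagonal of $X\qq G$ over $\CB G$. It is therefore natural in $X$, and preserved by change of group and by $\phi$. This gives the remaining claims in (2).

The last sentence follows from (1) and (2), since $u$ preserves colimits.
\end{proof}

Next we compare $\CL$ with $\CR$. This is the only place where the base-change axiom is used.

\begin{proposition}\label{prop:compare}
Let $\CR$ be a $\CT$-genuine global 2-ring, and consider $\beta_c\colon c\,\HH_G(X,\CR)\to\HH_G(X,\CL)$.
\begin{enumerate}
\item For every group $G$ and every $G$-space $X$, the map $\ev(\beta_c)$ is an equivalence.
\item If $G\in\CT$ and $X$ is a finite $G$-CW complex, then $\beta_c$ is an equivalence.
\end{enumerate}
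\end{proposition}

\begin{proof}
(1) The source of $\ev(\beta_c)$ is $\HH_G(X,\CR)$, which sends colimits in $X$ to limits because $\CR$ is naive. So does the target, by Proposition~\ref{prop:duals} and since $\ev$ is a right adjoint. We may therefore take $X=G/K$, with structure map $p\colon\CB K\to\CB G$. Mapping out of $A\in\CR_{\CB G}$, we obtain
\[
c\colon\Map_{\CR_{\CB K}}(p^*A,\1)\to\Map_{\CL_{\CB K}}(cp^*A,\1).
\]
This is an equivalence, because $c$ is fully faithful on $\CR_{\CB K}$.

(2) As $c$ is exact, both sides send finite colimits to limits, and we may again take $X=G/K$. For any $\alpha\colon\CB H\to\CB G$ we have a commutative square
\[
\begin{tikzcd}[column sep=large]
\alpha^*c\,\HH_G(X,\CR)\arrow[r,"\alpha^*\beta_c"]\arrow[d,"cQ_\alpha"']&\alpha^*\HH_G(X,\CL)\arrow[d,"Q_\alpha"]\\
c\,\HH_H(\alpha^*X,\CR)\arrow[r,"\beta_c"]&\HH_H(\alpha^*X,\CL).
\end{tikzcd}
\]
The left map is an equivalence by axiom (1), and the right map by Proposition~\ref{prop:duals}. The bottom map becomes an equivalence after applying $\ev$, by part (1). Hence so does the top map. But $\ev\circ\alpha^*$ is evaluation at $\alpha$, so $\beta_c$ is an equivalence at every object of $\Glo_{/\CB G}$.
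\end{proof}

A representation sphere is a finite $G$-CW complex \cite[Corollary 7.2]{Illman}. Applying the last two propositions to it and to its base point gives the formula
\begin{equation}\label{eq:sphere}
\DD(uS^V)\simeq c\,\widetilde\HH_G(S^V,\CR)\qquad\text{for $G\in\CT$ and every $G$-representation $V$.}
\end{equation}

\begin{definition}
An $H$-representation is \emph{$\CT$-restricted} if it is the restriction of a $G$-representation along a homomorphism $H\to G$ with $G\in\CT$.
\end{definition}

Every $H$-representation is a direct summand of a $\CT$-restricted one. Indeed, $H$ is a closed subgroup of some $G\in\CT$, and every representation of a closed subgroup of a compact Lie group occurs in the restriction of a representation of the whole group \cite[Theorem III.4.5]{BtD}.

\begin{corollary}\label{cor:spheres}
Let $\CR$ be $\CT$-genuine and let $W$ be a $\CT$-restricted $H$-representation.
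\begin{enumerate}
\item The object $\DD(uS^W)\in\CL_{\CB H}$ is invertible.
\item For every morphism $\phi\colon\CR\to\CR'$ in $\Gen$, the canonical map $\phi\DD(uS^W)\to\DD(uS^W)$ in $\CL'_{\CB H}$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
Restriction is symmetric monoidal and commutes with $u$, with $\phi$, and by Proposition~\ref{prop:duals}(1) with $\DD$. So we may assume $H\in\CT$.

For irreducible $W$, part (1) follows from \eqref{eq:sphere} and axiom (3). The general case follows because $u$ is symmetric monoidal and objects with invertible dual are closed under tensor products: if $\DD S'$ is invertible, then $\DD(S\otimes S')\simeq\iHom(S,\DD S')\simeq\DD S\otimes\DD S'$.

For (2), the map $\beta_\phi\colon\phi\HH_H(X,\CR)\to\HH_H(X,\CR')$ is an equivalence on orbits, hence on finite complexes. Since $\phi c\simeq c\phi$, Proposition~\ref{prop:compare}(2) shows that the same holds for $\beta_\phi\colon\phi\HH_H(X,\CL)\to\HH_H(X,\CL')$. Now apply Proposition~\ref{prop:duals}(2) to $S^W$ and its base point.
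\end{proof}

\section{Inverting evaluation maps}

In this section we force the representation spheres to become invertible, and show that the unit is not affected.

Let $\CA\in\PrL$ and let $\Sigma$ be a set of maps in $\CA$. An object $N$ is \emph{local} if $\iHom(e,N)$ is an equivalence for every $e\in\Sigma$. The local objects form a reflective subcategory $\CA[\Sigma^{-1}]$, closed under all functors $\iHom(M,-)$. The reflection $L\colon\CA\to\CA[\Sigma^{-1}]$ is the initial morphism in $\PrL$ which inverts $\Sigma$; see \cite[\S5.5.4]{HTT} and \cite[Propositions 2.2.1.9 and 4.1.7.4]{HA}. By this universal property, a diagram in $\PrL$ can be localized objectwise, provided that each transition functor carries the chosen maps to maps inverted by the localization of its target.

\begin{lemma}\label{lem:key}
Let $T=S\otimes S'$ be an object of $\CA$ such that $\DD T$ is invertible.
\begin{enumerate}
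\item The unit of $\CA$ is local with respect to $e_T$.
\item Every morphism out of $\CA$ in $\PrL$ which inverts $e_T$ also inverts $e_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\iHom(e_T,\1)$ is the map
\[
\1\to\iHom(T\otimes\DD T,\1)\simeq\iHom(\DD T,\DD T)
\]
which classifies the identity. It is an equivalence since $\DD T$ is invertible. This proves (1).

For (2) it suffices to treat $L\colon\CA\to\CA[e_T^{-1}]$. By (1) the unit is local, and hence so is $\DD S$. For local $N$ we have
\[
\Map(N,\DD S)\simeq\Map(S\otimes N,\1)\simeq\Map(L(S\otimes N),\1).
\]
Thus $L(e_S)$ is the evaluation map of $LS$ in $\CA[e_T^{-1}]$. The equivalence $L(e_T)\colon LS\otimes LS'\otimes L\DD T\to\1$ shows that $LS$ is invertible, and the evaluation map of an invertible object is an equivalence.
\end{proof}

\begin{construction}\label{con:C}
Let $\CR\colon\Spc_\gl^{\op}\to\PrL$ be any functor. For a $G$-representation $V$, let $e_V$ be the evaluation map of $uS^V\in\CL_{\CB G}$. We define
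\[
\CC_G=\CL_{\CB G}[\,e_V^{-1}\mid V\text{ a $G$-representation}\,].
\]
Proposition~\ref{prop:duals}(1) gives $\alpha^*e_V\simeq e_{\alpha^*V}$. So we obtain a functor $\CC_\bullet\colon\Glo^{\op}\to\PrL$ and a natural transformation $L\colon\CL_{\CB\bullet}\to\CC_\bullet$. By construction $LuS^V$ is invertible, with inverse $L\DD(uS^V)$.
\end{construction}

\begin{proposition}\label{prop:local}
If $\CR$ is $\CT$-genuine, then the unit of $\CL_{\CB G}$ is local for every $G\in\CE$; that is, $\1\to L^\rR\1$ is an equivalence. Moreover $L\colon\CL_{\CB\bullet}\to\CC_\bullet$ is functorial in $\CR\in\Gen$.
\end{proposition}

\begin{proof}
Given $V$, choose $V'$ such that $W=V\oplus V'$ is $\CT$-restricted. Then $uS^W\simeq uS^V\otimes uS^{V'}$ has invertible dual by Corollary~\ref{cor:spheres}(1). By Lemma~\ref{lem:key}(2), inverting $e_W$ inverts $e_V$. Hence $\CC_G$ is also the localization at the maps $e_W$ for $\CT$-restricted $W$ alone. The unit is local for these by Lemma~\ref{lem:key}(1), and they are preserved by the morphisms of $\Gen$ by Corollary~\ref{cor:spheres}(2).
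\end{proof}

\section{The genuine refinement}

We can now define the global ring and identify the cohomology theory that it represents.

\begin{construction}\label{con:Gamma}
Since $Lu$ inverts the representation spheres, Theorem~\ref{thm:input}(1) provides a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Sp_\bullet^\nv\arrow[r,"u"]\arrow[d,"\sigma"']&\CL_{\CB\bullet}\arrow[d,"L"]\\
\Sp_\bullet\arrow[r,"F"]&\CC_\bullet
\end{tikzcd}
\end{equation}
of functors $\Glo^{\op}\to\PrL$, natural in $\CR\in\Gen$. To justify the coherence, regard the four corners as functors on $J=\Gen\times\Glo^{\op}$, using Proposition~\ref{prop:local}. Spaces of natural transformations are limits over the twisted arrow category \cite[\S5]{GHN}. So the space of choices for $F$ is a limit, indexed by the morphisms $(\CR,\CB G)\to(\CR',\CB H)$ of $J$, of the spaces of extensions of $\Sp_G^\nv\to\CC'_H$ along $\sigma_G$. Each of these is contractible by the universal property.

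Take lax limits over $\Glo^{\op}$ in \eqref{eq:square}, keeping the names of the four functors, and define
\[
\Gamma_\gl(\CR)=F^\rR\1\in\CAlg\Bigl(\laxlim_{\Glo^{\op}}\Sp_\bullet\Bigr).
\]
This is a functor of $\CR\in\Gen$. By \ref{L1}, its value at $\CB G$ is the $G$-ring $\Gamma_G=F_G^\rR\1$.
\end{construction}

Let $\CO\in\CAlg(\Sp_\gl^\nv)$ be the restriction of $\mathrm H_\gl(-,\CR)$ to $\Glo^{\op}$, so that $\CO(\CB H)=\End_{\CR_{\CB H}}(\1)$.

\begin{lemma}\label{lem:underlying}
There is an equivalence $u^\rR\1\simeq\res\,\CO$ in $\CAlg(\laxlim\Sp_\bullet^\nv)$, natural in $\CR$.
\end{lemma}

\begin{proof}
Restricting sections along the functors $\Glo_{/\CB G}\to\Glo$ gives a commutative square in $\PrL$,
\[
\begin{tikzcd}
\CN(\Glo)\arrow[r,"\eta"]\arrow[d,"s^*"']&\laxlim_{\Glo^{\op}}\CR\arrow[d]\\
\CN(\Ar)\arrow[r,"\eta"]&\laxlim_{\Glo^{\op}}\CL_{\CB\bullet},
\end{tikzcd}
\]
natural in $\CR$. Here \ref{L3} identifies $\CN(\Ar)$ with $\laxlim\CN(\Glo_{/\CB\bullet})$. By \ref{L1}, used once in the top row and twice in the bottom row, both horizontal right adjoints apply $\map(\1,-)$ to each value of a section. So they commute with the vertical functors. The top one sends $\1$ to $\CO$, and therefore the bottom one sends $\1$ to $s^*\CO$.

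Finally $u=\eta\circ\im^*$, and the adjunction $\im\dashv j$ induces $\im^*\dashv j^*$. Thus $u^\rR\1\simeq j^*s^*\CO=\res\,\CO$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\CT$-genuine global 2-ring $\CR$, the algebra $\Gamma_\gl(\CR)$ lies in $\CAlg(\Sp_\gl)$. There is an equivalence $\UU\,\Gamma_\gl(\CR)\simeq\CO$ in $\CAlg(\Sp_\gl^\nv)$, natural in $\CR\in\Gen$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} and \ref{L1}, the map $\1\to L^\rR\1$ is an equivalence in $\laxlim\CL_{\CB\bullet}$. Combining this with the square \eqref{eq:square} and Lemma~\ref{lem:underlying}, we get natural equivalences of commutative algebras
\begin{equation}\label{eq:chain}
\sigma^\rR\Gamma_\gl(\CR)=\sigma^\rR F^\rR\1\simeq u^\rR L^\rR\1\simeq u^\rR\1\simeq\res\,\CO .
\end{equation}

Let $i\colon\CB H\to\CB G$ be faithful. By \ref{L1}, the structure map of $\sigma^\rR\Gamma_\gl(\CR)$ at $i$ is the composite
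\[
i^*\sigma_G^\rR\Gamma_G\xrightarrow{\ \sim\ }\sigma_H^\rR i^*\Gamma_G\longrightarrow\sigma_H^\rR\Gamma_H .
\]
It is an equivalence by \eqref{eq:chain}, because $\res\,\CO$ lies in the partially lax limit. Since $\sigma_H^\rR$ is conservative, $i^*\Gamma_G\to\Gamma_H$ is an equivalence. So $\Gamma_\gl(\CR)$ lies in $\laxlimdag\Sp_\bullet\simeq\Sp_\gl$.

As $\res$ is fully faithful, we conclude from \eqref{eq:chain} that
\[
\UU\,\Gamma_\gl(\CR)=\res^\rR\sigma^\rR\Gamma_\gl(\CR)\simeq\res^\rR\res\,\CO\simeq\CO.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The functors $\mathrm H_\gl(-,\CR)$ and $\map(\Sigma^\infty_+(-),\Gamma_\gl(\CR))$ both send colimits to limits, the first because $\CR$ is naive. They are thus the right Kan extensions of $\CO$ and $\UU\,\Gamma_\gl(\CR)$, which are naturally equivalent by Theorem~\ref{thm:main}.

For a fixed $\CR$, the square \eqref{eq:square}, the algebra $\Gamma_\gl(\CR)$ and the maps in \eqref{eq:chain} are all defined without reference to $\CT$. That subcategory served only to show that $\1\to L^\rR\1$ is an equivalence.
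\end{proof}

\begin{remark}
The proof did not use axiom (2) of Definition~\ref{def:genuine}, nor that $\CT$ is closed under products, and it used axiom (1) only on the unit object. Theorem~\ref{thm:A} therefore holds under these weaker hypotheses.
\end{remark}

We close by computing the refinement in representation degrees. This is not needed for Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:graded}
Let $\CR$ be $\CT$-genuine and $G\in\CT$. For every $G$-representation $V$ and every $G$-space $X$,
\[
\map_{\Sp_G}(S^{-V}\otimes\Sigma^\infty_+X,\Gamma_G)\simeq\map_{\CR_{\CB G}}\bigl(\widetilde\HH_G(S^V,\CR),\HH_G(X,\CR)\bigr).
\]
\end{proposition}

\begin{proof}
Put $A=\widetilde\HH_G(S^V,\CR)$. By \eqref{eq:sphere} we have $F_G(S^{-V})\simeq L\DD(uS^V)\simeq LcA$. Since the unit is local, the left side is
\[
\map_{\CL_{\CB G}}(cA\otimes uX,\1)\simeq\map_{\CR_{\CB G}}(A,\ev\,\DD(uX)).
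\]
Finally $\ev\,\DD(uX)\simeq\HH_G(X,\CR)$ by Propositions~\ref{prop:duals}(2) and~\ref{prop:compare}(1).
\end{proof}

\begin{remark}
For compact $X$ these are the values which \cite[\S\S11--12]{GLP} assigns to the refinement constructed there. We have not constructed an equivalence of global rings between the two refinements, and Theorem~\ref{thm:A} does not depend on one.
\end{remark}

\end{document}
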